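\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\diam}{diam}
\begin{document}
\title{Chaos and Entropy for Maps on Peano Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Li characterized positive entropy of an interval map by five conditions connected with the number $3$. For each of them, the Peano continua on which the characterization is valid are determined. Scrambled triples and IN-triples characterize positive entropy exactly on graphs. The conditions on the proximal relation and on maximal scrambled sets do so exactly when at most one point has no tree neighborhood. The existence of a $3$-sensitive transitive subsystem does so exactly when the space contains no Gehman dendrite.

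A local form of Li's theorem is proved on every compact metric space. The possible values of the supremum sequence entropy are also found for every Peano continuum.
\end{abstract}
\maketitle

\section{Introduction}

Positive topological entropy forces many kinds of chaotic behavior, Li--Yorke chaos among them \cite{BGKM}. Converse statements depend on the phase space. On the interval, chaos of pairs is compatible with zero entropy \cite{Sm}, whereas chaos of triples is not \cite{Li}. The aim of this paper is to find the exact range of the latter phenomenon among locally connected continua.

\medskip

We begin with some notation. Let $X$ be a compact metric space with metric $d$, and let $C(X,X)$ be the set of its continuous self-maps. For $f\in C(X,X)$ we write $h(f)$ for the topological entropy and $\omega_f(x)$ for the $\omega$-limit set of $x$. Two points $x,y$ are \emph{proximal} if $\liminf_n d(f^n(x),f^n(y))=0$, and \emph{asymptotic} if this distance tends to $0$. A set is \emph{scrambled} if any two distinct points in it are proximal and not asymptotic. Consider the following conditions, whose remaining terms are explained in Section 2.
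\begin{enumerate}
\item[(C1)] The entropy $h(f)$ is positive.
\item[(C2)] Proximality fails to be an equivalence relation.
\item[(C3)] Some two maximal scrambled sets are neither equivalent nor separable.
\item[(C4)] The map has a $3$-scrambled tuple.
\item[(C5)] The map has a $3$-sensitive transitive subsystem.
\item[(C6)] The map has an essential IN-triple.
\end{enumerate}
The main theorem of Li \cite[Theorem 5.5]{Li} says that they are equivalent for $X=[0,1]$. Condition (C3) goes back to Balibrea and Jim\'enez L\'opez \cite{BL}, and (C6) to Tan, Ye and Zhang \cite{TYZ}.

\medskip

For graph maps, Li, Oprocha, Yang and Zeng \cite{LOYZ} proved the equivalence of (C1), (C2) and (C4). Sequence entropy tuples of graph maps were studied by Tan \cite{Tan} and by Li, Liang and Oprocha \cite{LLO}. Particular dendrites are known to behave differently \cite{KKM,TYZ}. Askri \cite{As} constructed a zero entropy map of a comb with a fixed point in an infinite $\omega$-limit set. He also proved structure theorems for zero entropy maps on dendrites whose endpoint set is closed and has finitely many accumulation points.

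\medskip

A \emph{Peano continuum} is a locally connected metric continuum, assumed here to have more than one point. We call a point \emph{singular} if none of its neighborhoods is a finite tree. Our main result, Theorem \ref{main}, shows that Li's theorem splits into three parts. For a Peano continuum $X$:
\begin{itemize}
\item each of (C4), (C6) is equivalent to (C1) for all maps of $X$ iff $X$ is a graph;
\item each of (C2), (C3) is equivalent to (C1) for all maps of $X$ iff $X$ has at most one singular point;
\item (C5) is equivalent to (C1) for all maps of $X$ iff $X$ contains no Gehman dendrite.
\end{itemize}
The three classes increase strictly. The second contains the infinite star, the Hawaiian earring, and the one-point compactification of every infinite connected locally finite graph. Where (C4), (C5) or (C6) fails to characterize positive entropy, no larger number can take the place of $3$.

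\medskip

Section 2 collects definitions and known results. In Section 3 we describe, on an arbitrary compact metric space, the infinite $\omega$-limit sets of a zero entropy map which have three points in a free interval. In Section 4 we deduce a local form of Li's theorem and treat spaces with one singular point. Section 5 describes the transitive subsystems on continua without a Gehman dendrite. Section 6 contains the counterexamples. In Section 7 we prove the main theorem and find all values of the supremum sequence entropy on each Peano continuum. As noted in \cite{SYZ}, among dendrites these values were known only in special cases.

\section{Preliminaries}

A \emph{system} is a pair $(X,f)$ with $X$ compact metric and $f\in C(X,X)$. A set $Y$ is \emph{invariant} if $f(Y)\subset Y$. The system is \emph{transitive} if $X=\omega_f(x)$ for some $x$, called a transitive point. In that case $X$ is a periodic orbit or has no isolated points.

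\begin{defn}
Let $(X,f)$ be a system and $n\ge2$.
\begin{enumerate}
\item Sets $S,R\subset X$ are \emph{equivalent} if some bijection $S\to R$ sends each point to a point asymptotic to it. They are \emph{separable} if there is $\delta>0$ with $\liminf_k d(f^k(x),f^k(y))\ge\delta$ for all $x\in S$, $y\in R$.
\item A tuple $\langle x_1,\dots,x_n\rangle$ is \emph{$n$-scrambled} if
\[\liminf_k\max_{i<j}d(f^k(x_i),f^k(x_j))=0<\limsup_k\min_{i<j}d(f^k(x_i),f^k(x_j)).\]
\item The system is \emph{$n$-sensitive} if there is $\delta>0$ such that each nonempty open set contains $n$ points whose images under some $f^k$, $k\ge 1$, are pairwise at least $\delta$ apart.
\item A set $J\subset\mathbb Z_+$ is an \emph{independence set} for $(U_1,\dots,U_n)$ if $\bigcap_{t\in J'}f^{-t}U_{s(t)}\ne\emptyset$ for all finite $J'\subset J$ and all $s\colon J'\to\{1,\dots,n\}$. A tuple of points is an \emph{IN-tuple} if every tuple of their neighborhoods has arbitrarily large finite independence sets. It is \emph{essential} if its entries are distinct.
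\end{enumerate}
\end{defn}

Let $h^*(f)$ be the supremum of the topological sequence entropies of $f$. By \cite{HY09,KL}, it is the supremum of $\log n$ over the lengths $n\ge2$ of essential IN-tuples, and it is $0$ if there is no such tuple.

\begin{thm}\label{general}
If $h(f)>0$, then $f$ has a $3$-scrambled tuple \cite[Theorem 3.18]{KL} and an essential IN-triple \cite{HY06,KL}. If in addition $f$ is transitive, then it is $3$-sensitive \cite{YZ}.
\end{thm}

A system of positive entropy has a transitive subsystem of positive entropy, namely the support of a suitable ergodic measure. So (C1) always implies (C4), (C5) and (C6).

\begin{lem}[{\cite[Chapter IV]{BC}}]\label{omega}
Let $L=\omega_f(x)$. Then $f(L)=L$, and no nonempty proper invariant subset of $L$ is clopen in $L$. If $L$ is finite, then $x$ is asymptotic to a periodic point. If $L$ is infinite and $p\ge1$, then $L$ is the union of the sets $\omega_{f^p}(f^i(x))$, $0\le i<p$, all of which are infinite.
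\end{lem}

Let $P(x)$ be the set of points proximal to $x$. We call it a \emph{proximal class} if $P(u)=P(x)$ for all $u\in P(x)$. Put
\[\Lambda(x)=\overline{\textstyle\bigcup_{u\in P(x)}\omega_f(u)}.\]
This is a closed invariant set. If $\Lambda(x)$ and $\Lambda(y)$ share no minimal set, then they are disjoint, and so $P(x)$ and $P(y)$ are separable. Note also that the $\omega$-limit sets of proximal points intersect.

\begin{lem}\label{prox}
Let $(X,f)$ be a system.
\begin{enumerate}
\item If some $\omega_f(x)$ contains two different minimal sets, then {\rm(C2)} holds.
\item {\rm(C2)} implies {\rm(C3)}.
\item Two maximal scrambled sets which meet the same proximal class are contained in it and are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the Auslander--Ellis theorem \cite[Chapter 8]{Fu}, $x$ is proximal to a point of each minimal subset of $\omega_f(x)$. Points of different minimal sets are not proximal.

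(2) We use the argument of \cite[Lemma 5.4]{Li}. Let $y,z\in P(x)$ be non-proximal. Neither is asymptotic to $x$, so there are maximal scrambled sets $S\supset\{x,y\}$ and $R\supset\{x,z\}$. They intersect, so they are not separable. Every point of $R$ is proximal to $z$, so none is asymptotic to $y$. Hence they are not equivalent.

(3) A scrambled set meeting a proximal class lies in it. The maximal ones are the sets which pick one point from each asymptotic class contained in it.
\end{proof}

By a \emph{rotation} we mean a minimal equicontinuous system, equipped with a metric for which the map is an isometry.

\begin{lem}\label{rotation}
Let $\pi\colon(Y,f)\to(Z,g)$ be a factor map onto a rotation, and suppose that points in the same fiber are asymptotic. Then the fibers are pairwise separable proximal classes, and $(Y,f)$ satisfies none of {\rm(C2)--(C4)}. If all fibers have at most two points, then $(Y,f)$ is not $3$-sensitive and has no essential IN-triple.
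\end{lem}
\begin{proof}
The first assertion follows from the uniform continuity of $\pi$ and Lemma \ref{prox}(3). Applying $3$-sensitivity to open sets with diameters tending to $0$, and passing to a limit, would give three distinct points in one fiber. If $\pi(u)\ne\pi(v)$ and $U,V$ are small neighborhoods of $u,v$, then no $f^n(U)$ meets both $U$ and $V$. So every IN-tuple lies in one fiber.
\end{proof}

We use \cite{Na} for continuum theory. Trees and graphs are finite. In a Peano continuum, connected open sets are arcwise connected, and every point has arbitrarily small neighborhoods which are Peano continua. A \emph{dendrite} is a Peano continuum containing no circle. It is a retract of every compact metric space containing it \cite{Bo}. The \emph{Gehman dendrite} is the infinite binary tree, whose vertices are the finite $0$--$1$ words, compactified by its set of ends $\{0,1\}^{\mathbb N}$.

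A \emph{free interval} in $X$ is an open subset $A$ homeomorphic to $(0,1)$, with which we identify it. We often use the following observation, valid for $[\alpha,\beta]\subset A$.
\begin{equation}\label{exit}
\parbox{0.85\textwidth}{A connected set which contains a point $s\in[\alpha,\beta]$ and a point outside $[\alpha,\beta]$ contains $[\alpha,s]$ or $[s,\beta]$.}
\end{equation}
A non-singular point $q$ has arbitrarily small open neighborhoods consisting of $q$ and finitely many free intervals. A Peano continuum is a graph iff it has no singular point.

\begin{thm}[{\cite[Section 3, Proposition 4.5, Theorem 5.5]{Li}}]\label{interval}
Let $g$ be an interval map with zero entropy.
\begin{enumerate}
\item None of {\rm(C2)--(C6)} holds, and different proximal classes are separable.
\item An infinite $\omega$-limit set contains no periodic point. Each $\omega$-limit set lies in a maximal one, and different maximal ones are disjoint.
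\end{enumerate}
\end{thm}

\begin{thm}[Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS}]\label{dss}
Let $(Z,g)$ be transitive, and suppose that $Z$ has a free interval. Then either $g$ has positive entropy and dense periodic points, or $Z$ is a disjoint union of $n$ circles, which are permuted cyclically and on which $g^n$ is conjugate to an irrational rotation.
\end{thm}

In the second case $(Z,g)$ is an infinite rotation in our sense.

\section{The structure of $\omega$-limit sets}

In this section $(X,f)$ is any system, $L=\omega_f(x)$ is infinite, and $x_n=f^n(x)$. The points $x_n$ are distinct, and we call them \emph{orbit points}. We follow the scheme of Blokh for graph maps \cite{Bl} (see also \cite{RS}): find a minimal cycle around $L$ and collapse it to a transitive system. What has to be supplied is a way of collapsing which needs no finiteness property of the space.

\begin{defn}
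A \emph{cycle} around $L$ is a closed invariant set $Y\supset L$ with finitely many components, each of which meets $L$. The number of components is its \emph{period}. A continuum $C\subset X$ is \emph{large} if some $f^n(C)$, $n\ge0$, contains two distinct orbit points, and \emph{small} otherwise.
\end{defn}

\begin{lem}\label{cycles}
\begin{enumerate}
\item The components of a cycle $Y$ are mapped cyclically into one another, and $f(Y)$ is a cycle of the same period.
\item If $Y'\subset Y$ are cycles, then the period of $Y$ divides that of $Y'$. The intersection of a chain of cycles with bounded periods is a cycle.
\item If $C$ is large, then $\overline{\bigcup_{n\ge0}f^n(C)}$ contains a cycle.
\end{enumerate}
\end{lem}
\begin{proof}
Since $f(L)=L$, the induced map on components is a permutation. It is cyclic by Lemma \ref{omega}. This gives (1) and the divisibility in (2). In a chain with bounded periods, all members below one of maximal period have that period, and we intersect them componentwise.

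For (3), let $x_i,x_{i+p}\in f^m(C)$ with $p\ge1$. Then $f^n(C)$ meets $f^{n+p}(C)$ for all $n\ge m$. So $\overline{\bigcup_{n\ge m}f^n(C)}$ is invariant, contains $L$, and has at most $p$ components. Those which meet $L$ form a cycle.
\end{proof}

\begin{lem}\label{transitive}
Let $Y$ be a cycle which is minimal under inclusion, and let $\pi\colon(Y,f)\to(Z,g)$ be a factor map with $Z$ infinite. If $\pi$ is constant on every small continuum in $Y$, then $g$ is transitive.
\end{lem}
\begin{proof}
By minimality $f(Y)=Y$, so each component is mapped onto the next. As $Z$ is infinite, $\pi$ is constant on no component.

Let $U\subset Z$ be nonempty and open, let $y\in\pi^{-1}(U)$, and let $Y_0$ be the component of $y$. Choose a closed ball $N\subset U$ about $\pi(y)$ which does not contain $\pi(Y_0)$. By the boundary bumping theorem, the component $C$ of $y$ in $Y_0\cap\pi^{-1}(N)$ reaches the boundary of this set in $Y_0$. Thus $\pi$ is not constant on $C$, and $C$ is large. By Lemma \ref{cycles}(3) and minimality, $\bigcup_n f^n(C)$ is dense in $Y$. Hence $\bigcup_n g^n(U)$ is dense in $Z$.
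\end{proof}

\begin{defn}
A point $x$ is \emph{visible} if $\omega_f(x)$ is infinite and some free interval contains at least three of its points.
\end{defn}

\begin{thm}\label{structure}
Let $h(f)=0$, let $L=\omega_f(x)$ be infinite, and let $A$ be a free interval containing three points of $L$. Then there is a cycle $Y$ around $L$, with $f(Y)=Y$, of one of the following types.
\begin{enumerate}
\item[(I)] Some component of $Y$ is an arc $I\subset A$.
\item[(II)] There are a factor map $\pi$ of $Y$ onto an infinite rotation $(Z,g)$ and a nonempty open set $W\subset Z$ such that $\pi^{-1}(W)$ is an open interval with compact closure in $A$, and the fibers over $W$ are connected.
\end{enumerate}
In both cases the orbit of $x$ enters $Y$.
\end{thm}
\begin{proof}
Let $a<b<c$ be points of $L\cap A$. An arc which is a neighborhood of $b$ is large, so cycles exist.

Suppose that some cycle $Y$ has a component inside $A$. Replacing $Y$ by $\bigcap_n f^n(Y)$, we get $f(Y)=Y$. The component inside $A$ contains infinitely many points of $L$. So it is an arc whose interior meets $L$, the orbit enters it, and we have type (I).

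Now suppose that no cycle has a component inside $A$. By \eqref{exit}, every cycle contains $(0,b]$ or $[b,1)$. Each of these two intervals contains two orbit points, and if $x_i,x_j$ lie in one component of a cycle, then its period divides $j-i$. So the periods are bounded. By Zorn's lemma there is a minimal cycle $Y$, and $f(Y)=Y$. By symmetry we may assume that $B=(0,b)\subset Y$. Since $a\in B$, the orbit enters $Y$.

\smallskip
{\bf Claim 1.} For each $p\ge1$ there is $e\in L\cap B$ with $f^p(e)\ne e$.

Suppose that $f^p$ fixes $L\cap B$ pointwise. Then $L\cap B$ contains no interval, because no orbit point is periodic. The point $a$ belongs to some infinite set $L'=\omega_{f^p}(x_i)$. A short interval about $a$ with endpoints outside $L$ cuts out a proper clopen $f^p$-invariant subset of $L'$. This contradicts Lemma \ref{omega}.

\smallskip
{\bf Claim 2.} If $C$ is large, then for each $k$ some iterate of $C$ contains $k$ orbit points.

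Let $x_i,x_{i+p}\in f^m(C)$, and take $e$ from Claim 1. Choose $[\alpha,\beta]\subset B$ with $\alpha<e<\beta$ and $f^p(e)\notin[\alpha,\beta]$. There are increasing times $n_k\ge i$ such that the points $x_{n_k}\in(\alpha,\beta)$ converge strictly monotonically to $e$. For large $k$, the continuum $f^{m+n_k-i}(C)$ contains $x_{n_k}$ and the point $x_{n_k+p}\notin[\alpha,\beta]$. By \eqref{exit} it contains $[\alpha,x_{n_k}]$ or $[x_{n_k},\beta]$. Each of these contains at least $k$ orbit points, which proves the claim.

\smallskip
Subcontinua and images of small continua are small. By Claim 2, so is the union of two intersecting small continua, since its iterates contain at most two orbit points. For $s,s'\in B$ write $s\sim s'$ if the closed interval between them is small. This is an equivalence relation with connected classes.

The classes are closed in $B$. Indeed, by Claim 2 a large interval $[s,s']$ contains four points which some iterate sends to distinct orbit points. The middle two span a large interval inside $(s,s')$.

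Fix orbit points $u<v$ in $B$. They are not equivalent, so collapsing the classes gives a continuous nondecreasing surjection $\psi\colon[u,v]\to[0,1]$ whose fibers are the traces of the classes. Put $B_0=\psi^{-1}((0,1))$. Reducing modulo $1$ and setting $\psi=0$ outside $B_0$, we obtain a continuous map $\psi\colon Y\to\mathbb R/\mathbb Z$.

This map is constant on each small continuum $C\subset Y$. To see this, let $s\in C$ lie in a class $[\alpha,\beta]\subset B_0$. If $C\not\subset[\alpha,\beta]$, then by \eqref{exit} it contains $[\alpha-\varepsilon,s]$ or $[s,\beta+\varepsilon]$ for some $\varepsilon>0$, and both are large. So $C$ lies in one class or misses $B_0$.

Let $\pi(y)=(\psi(f^n(y)))_{n\ge0}$, let $Z=\pi(Y)$, and let $g$ be the shift on $Z$. Then $\pi$ is a factor map which is constant on small continua. The set $W=\{z\in Z:z_0\ne0\}$ is open, $\pi^{-1}(W)=B_0$, and the fibers over $W$ are the classes in $B_0$. The map $z\mapsto z_0$ is a continuous closed bijection from $W$ onto $(0,1)$, so $W$ is a free interval. By Lemma \ref{transitive}, $g$ is transitive. As $h(g)=0$, Theorem \ref{dss} gives type (II).
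\end{proof}

\section{Chaos for zero entropy maps}

In this section $X$ is still an arbitrary compact metric space.

\subsection{Visible points}

\begin{lem}\label{trap}
Let $h(f)=0$, and let $Y$ be a cycle given by Theorem \ref{structure}.
\begin{enumerate}
\item The system $(Y,f)$ satisfies none of {\rm(C2), (C4), (C5)}, and its proximal classes are pairwise separable.
\item Suppose that the orbit of $v\in X$ enters $Y$ and $\omega_f(v)$ is infinite. Then the orbit of every $u\in P(v)$ enters $Y$, and every minimal subset of $\Lambda(v)$ is infinite and meets the interior of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Type} (I). Let $p$ be the period and $g=f^p|_I$. Points in different components of $Y$ stay uniformly apart. Points in the same component visit $I$ together once every $p$ steps. By uniform continuity of $f,\dots,f^p$, proximality, separability and $3$-scrambled tuples can be tested at these visits. Likewise, if $M\subset Y$ is transitive and $3$-sensitive, then so is $(M\cap I,g)$. Hence (1) follows from Theorem \ref{interval}(1).

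For (2), $\omega_f(v)\cap I$ is an infinite $\omega$-limit set of $g$. It lies in a maximal one $L^*$, which has no periodic point. If $u\in P(v)$, then $\omega_f(u)\cap\omega_f(v)\cap I$ is a nonempty $g$-invariant subset of $L^*$. It is therefore infinite and meets the interior of $I$, so the orbit of $u$ enters $I$. By Theorem \ref{interval}(2), $\omega_f(u)\cap I\subset L^*$. Thus $\Lambda(v)\subset Y$ and $\Lambda(v)\cap I\subset L^*$. So every minimal subset of $\Lambda(v)$ meets $I$ in an infinite set.

\emph{Type} (II). Each orbit in $Z$ visits $W$ with bounded gaps, at distinct points. The fibers over these points are disjoint connected subsets of an arc, so their diameters tend to $0$. By uniform continuity, points in the same fiber of $\pi$ are asymptotic.

Let $M\subset Y$ be a transitive subsystem. No orbit visits a fiber twice, so $M$ misses the interior of every fiber. Hence each fiber over $W$ contains at most two points of $M$. Every $z\in Z$ equals $g^n(z')$ for some $z'\in W$ and $n\ge0$. Since $f(M)=M$ and $g$ is injective, $M\cap\pi^{-1}(z)=f^n(M\cap\pi^{-1}(z'))$. So $\pi|_M$ is at most two-to-one, and (1) follows from Lemma \ref{rotation}.

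Finally, each nonempty closed invariant subset of $Y$ is mapped onto $Z$. It is therefore infinite and meets the open set $\pi^{-1}(W)$. Applying this to $\omega_f(u)\cap\omega_f(v)$, and then to the minimal subsets of $\Lambda(v)$, gives (2).
\end{proof}

\begin{thm}\label{local}
Let $(X,f)$ be a system with $h(f)=0$.
\begin{enumerate}
\item If $x$ is visible, then $P(x)$ is a proximal class, and all minimal subsets of $\Lambda(x)$ are infinite.
\item Different proximal classes of visible points are separable. Hence two maximal scrambled sets, each containing a visible point, are equivalent or separable.
\item No visible point belongs to a $3$-scrambled tuple.
\item No $3$-sensitive transitive subsystem meets a free interval.
\end{enumerate}
\end{thm}
\begin{proof}
Let $x$ be visible, and take $Y$ from Theorem \ref{structure}. Since $f(Y)=Y$, every point whose orbit enters $Y$ is asymptotic to a point of $Y$.

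By Lemma \ref{trap}(2), all minimal subsets of $\Lambda(x)$ are infinite, and the orbit of every $u\in P(x)$ enters $Y$. In particular $\omega_f(u)$ is infinite, so the orbits of all points of $P(u)$ enter $Y$ too. Now (1) and (3) follow from Lemma \ref{trap}(1).

For (2), let $x'\notin P(x)$ be visible. We may assume that $\Lambda(x)$ and $\Lambda(x')$ share a minimal set. Then $\Lambda(x')$ meets the interior of $Y$, so the orbit of some $v\in P(x')$ enters $Y$. By (1), $\omega_f(v)$ is infinite and $P(v)=P(x')$. Thus all orbits from $P(x')$ enter $Y$. Apply Lemmas \ref{trap}(1) and \ref{prox}(3).

For (4), a $3$-sensitive transitive subsystem has no isolated points. If it meets a free interval, then its transitive points are visible. So it lies in a cycle given by Theorem \ref{structure}, contrary to Lemma \ref{trap}(1).
\end{proof}

\subsection{Proximal relation}

\begin{prop}\label{onepoint}
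Suppose that $X$ has at most one singular point and $h(f)=0$. Then proximality is an equivalence relation with pairwise separable classes. In particular, {\rm(C2)} and {\rm(C3)} fail.
\end{prop}
\begin{proof}
Fix $o\in X$ such that all other points are non-singular. Call $x$ \emph{exceptional} if $\omega_f(x)$ is infinite and $x$ is not visible. Each $q\ne o$ has an open neighborhood $N_q\not\ni o$ consisting of $q$ and finitely many free intervals. So there is an integer $k_q$ such that
\begin{equation}\label{bounded}
\#(\omega_f(x)\cap N_q)\le k_q\quad\text{for every exceptional }x.
\end{equation}

Let $x$ be exceptional and $L=\omega_f(x)$. Then $o$ is the only accumulation point of $L$. If $f(o)\ne o$, then $f|_L$ is constant near $o$, and $L=f(L)$ is finite. Hence $f(o)=o$. Any other minimal subset of $L$ would consist of finitely many isolated points, contrary to Lemma \ref{omega}. So $\{o\}$ is the only minimal subset of $L$.

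Let $P_o$ be the set, possibly empty, of all $x$ such that $\{o\}$ is the only minimal subset of $\omega_f(x)$. By Theorem \ref{local}(1), it consists of the exceptional points and the points with $\omega_f(x)=\{o\}$. Any two of its points $x,y$ are proximal, because a minimal subset of $\omega_{f\times f}(x,y)$ must be $\{(o,o)\}$. If $u$ is proximal to $x\in P_o$, then $\omega_f(u)$ contains the fixed point $o$. So $u$ is not visible, and $u\in P_o$. Thus $P_o$, if nonempty, is a proximal class.

We claim that $\{o\}$ is the only minimal subset of $\Lambda(x)$ for $x\in P_o$. Otherwise $\Lambda(x)$ contains a recurrent point $q\ne o$. The orbit of $q$ visits $N_q$ more than $k_q$ times, and so does the orbit of a nearby point $y\in\omega_f(u)$ with $u\in P_o$. By \eqref{bounded}, two of these visits occur at the same point. So $\omega_f(u)$ has a periodic point other than $o$, a contradiction.

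Let $x$ be neither visible nor in $P_o$. Then $\omega_f(x)$ is finite. The set $P(x)$ misses $P_o$, and by Theorem \ref{local}(1) it contains no visible point. So all its points are asymptotic to periodic points, and $P(x)$ is the set of points asymptotic to a single periodic point. Such sets are pairwise separable proximal classes.

We have found three kinds of classes. The minimal subsets of the corresponding sets $\Lambda(x)$ are, respectively, infinite sets, the set $\{o\}$, and periodic orbits other than $\{o\}$. So classes of different kinds are separable. Theorem \ref{local}(2) and Lemma \ref{prox}(3) finish the proof.
\end{proof}

\subsection{Sequence entropy triples}

The next result completes the local form of Li's theorem.

\begin{prop}\label{intriple}
Let $U_1,U_2,U_3$ be disjoint arcs in one free interval $A$. If $\{t_1<t_2<t_3\}$ is an independence set for them, then $h(f)\ge(\log2)/(t_3-t_1)$. In particular, if $h(f)=0$, then no free interval contains an essential IN-triple.
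\end{prop}
\begin{proof}
Let $\psi\colon X\to\mathbb R/\mathbb Z$ be the identity on $A=(0,1)$ and $0$ elsewhere. Say that a path $\gamma$ in $X$ \emph{crosses} an arc $H\subset A$ if it maps some subinterval onto $H$. This happens whenever the range $J$ of a lift of $\psi\circ\gamma$ to $\mathbb R$ contains an integer translate of $H$.

If $\gamma$ meets all three arcs $U_j$, then $J$ meets three disjoint translates of them and contains the middle one. So $\gamma$ crosses some $U_j$.

Next suppose that $\gamma$ passes through all points of three-point sets $Q_j\subset U_j$, $j=1,2,3$, with convex hulls $H_j$. Put $\lambda=\min J$. The lifts of these nine points to $[\lambda,\lambda+1)$ belong to $J$. At most one $U_j$ contains $\lambda$ modulo $1$, so $\gamma$ crosses at least two of the arcs $H_j$.

Let $s=t_2-t_1$ and $t=t_3-t_1$, and fix $i$. By independence there are three-point sets $Q_j\subset f^s(U_i)\cap U_j$ such that $f^{t-s}(Q_j)$ meets $U_1,U_2$ and $U_3$. The path $f^s|_{U_i}$ crosses two of the $H_j$, and each path $f^{t-s}|_{H_j}$ crosses one of $U_1,U_2,U_3$. Thus each $U_i$ contains two disjoint arcs, each mapped by $f^t$ onto one of $U_1,U_2,U_3$. These six disjoint arcs admit at least $2^n$ itineraries of length $n$, so $h(f^t)\ge\log2$.
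\end{proof}

\section{Transitive subsystems}

Let $X$ be a Peano continuum. A point $p$ is a \emph{local cut point} if $U\setminus\{p\}$ is disconnected for some connected open neighborhood $U$ of $p$. The same then holds for every smaller connected open neighborhood. We call $X$ \emph{slender} if all but countably many of its points are local cut points. We need the following consequence of Whyburn's order theorem.

\begin{thm}[{\cite[III.9.2]{Wh}}]\label{whyburn}
If $G$ is an uncountable set of local cut points of $X$, then some point of $G$ has arbitrarily small open neighborhoods whose boundaries consist of two points of $G$.
\end{thm}

Let $U$ be connected and open, and let $J\subset U$ be an arc with endpoints $a,b$. We call the intersection $E$ of all arcs in $U$ from $a$ to $b$ a \emph{string} in $U$. It is a closed subset of $J$, consisting of $a,b$ and the points which separate $a$ from $b$ in $U$. Adding initial and final segments of $J$ to a connected set shows the following.
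\begin{equation}\label{string}
\parbox{0.85\textwidth}{A connected subset of $U$ which contains two points of $E$ contains all points of $E$ lying between them on $J$.}
\end{equation}
Taking $U$ from a countable base and $a,b$ from a countable dense set, we see that countably many strings cover all local cut points.

The next lemma is of a classical nature, and we include a proof.

\begin{lem}\label{slender}
A Peano continuum $X$ is slender iff it contains no Gehman dendrite. If $X$ is slender, then:
\begin{enumerate}
\item every family of pairwise disjoint continua in $X$ is \emph{null}, that is, for each $\varepsilon>0$ only finitely many members have diameter at least $\varepsilon$;
\item $\overline C\setminus C$ is countable for every connected $C\subset X$;
\item every nondegenerate monotone image of a subcontinuum of $X$ has a free interval.
\end{enumerate}
\end{lem}
\begin{proof}
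Let $X$ be slender. If (1) fails, some disjoint continua of diameter at least $\varepsilon$ converge to a nondegenerate continuum. By Theorem \ref{whyburn}, a point of the limit has a neighborhood of diameter less than $\varepsilon$ with finite boundary. Almost all of the disjoint continua meet this boundary, which is impossible.

If (2) fails, apply Theorem \ref{whyburn} to the local cut points in $\overline C\setminus C$. We get arbitrarily small open sets which meet $C$ and whose boundaries miss $C$, contradicting connectedness. By (2), $X$ contains no Gehman dendrite.

Conversely, suppose that the set $N$ of points which are not local cut points is uncountable. Let $P\subset X$ be a Peano continuum whose interior contains uncountably many points of $N$, and let $a\in P$. Choose distinct condensation points $e_0,e_1$ of $N$ in $(N\cap\operatorname{int}P)\setminus\{a\}$. Neither disconnects $P$, so there are arcs $J_i\subset P\setminus\{e_{1-i}\}$ from $a$ to $e_i$. Choose disjoint Peano neighborhoods $P_i\subset P\setminus J_{1-i}$ of $e_i$ with $\diam P_i\le\frac12\diam P$. Cut $J_i$ at its first point $a_i$ in $P_i$. The union of the shortened arcs contains a tree $T$, spanned by $a,a_0,a_1$, which meets $P_i$ only in its endpoint $a_i$. Also $a\notin P_0\cup P_1$.

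Start with $P=X$ and repeat this step with each pair $(P_i,a_i)$. We obtain $P_w,a_w,T_w$ for all finite binary words $w$. Let $b_w$ be the median of $a_w,a_{w0},a_{w1}$ in $T_w$. Send the vertex $w$ of the binary tree to $b_w$, the edge from $w$ to $wi$ onto the arc from $b_w$ to $b_{wi}$ in $T_w\cup T_{wi}$, and each end to the point of the corresponding intersection $\bigcap P_w$. This map is injective by construction, and continuous because the diameters tend to $0$. So $X$ contains a Gehman dendrite.

It remains to prove (3). A continuum which is not locally connected contains a non-null family of disjoint subcontinua \cite[Chapter V]{Na}. So a nondegenerate subcontinuum $Y$ of a slender $X$ is a Peano continuum. It contains no Gehman dendrite, so it is slender.

Let $\pi\colon Y\to Z$ be a monotone surjection onto a nondegenerate continuum. Then $Z$ is Peano. By (1), all but countably many fibers are singletons $\{p\}$ with $p$ a local cut point of $Y$. For such $p$ and a small connected open neighborhood $V$ of $\pi(p)$, the set $\pi^{-1}(V\setminus\{\pi(p)\})$ is disconnected. By monotonicity, so is $V\setminus\{\pi(p)\}$. Hence $Z$ is slender, and is covered by countably many arcs. By Baire's theorem one of them has nonempty interior, and this arc contains a free interval.
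\end{proof}

\begin{thm}\label{dichotomy}
Let $X$ be slender, $f\in C(X,X)$, and let $M$ be a transitive subsystem. Then at least one of the following holds.
\begin{enumerate}
\item There is a factor map from $M$ onto a rotation, each fiber of which is a singleton or an asymptotic pair.
\item The map $f$ has a transitive subsystem of positive entropy which contains two different minimal sets.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $M=\omega_f(x)$ is infinite, with $x\in M$, and that (2) fails.

\smallskip
{\bf Step 1.} We find a closed invariant set $K\supset M$ and a factor map $\pi$, with connected fibers, from $K$ onto an infinite rotation $(Z,g)$.

The space $X$ is a cycle around $M$. Take a maximal chain of cycles around $M$. If its periods are unbounded, it contains cycles $Y_1\supset Y_2\supset\cdots$ with periods tending to infinity. Put $K=\bigcap_nY_n$, and assign to each point the sequence of components containing it. This is a factor map onto an adding machine, and its fibers are continua.

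Otherwise the intersection $Y$ of the chain is a minimal cycle. Call $C\subset Y$ \emph{negligible} if $f^n(C)\cap M$ is meager in $M$ for every $n\ge0$. Points are negligible, and so are images, subsets and countable unions of negligible sets. Small continua are negligible, because a closed nonmeager subset of $M$ contains infinitely many orbit points.

For $y\in Y$, let $K(y)$ be the union of all negligible continua containing $y$. Countably many of them have a union $C$ which is dense in $K(y)$. This set is connected and negligible, and by Lemma \ref{slender}(2) so is $\overline C$. Hence $K(y)=\overline C$ is the largest negligible continuum containing $y$.

The sets $K(y)$ partition $Y$, and $f(K(y))\subset K(f(y))$. The partition is null, hence upper semicontinuous. So it defines a monotone factor map $\pi\colon(Y,f)\to(Z,g)$. No component of $Y$ is negligible, so $Z$ has a free interval by Lemma \ref{slender}(3). By Lemma \ref{transitive}, $g$ is transitive.

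Suppose that $g$ has positive entropy and dense periodic points. Let $M'$ be minimal among the closed invariant subsets of $Y$ which are mapped onto $Z$. If $y\in M'$ lies over a transitive point, then $\omega_f(y)=M'$. So $M'$ is transitive, has positive entropy, and contains minimal sets over two different periodic orbits. This is (2), which we excluded. By Theorem \ref{dss}, $(Z,g)$ is an infinite rotation, and we put $K=Y$.

\smallskip
{\bf Step 2.} We show that $\pi|_M$ is as in (1).

The fibers of $\pi$ form a null family and $g$ has no periodic point. So points in one fiber are asymptotic. A fiber contains at most one orbit point, so it meets $M$ in a nowhere dense subset of $M$.

If $M_0\subset M$ is minimal, then $\pi(M_0)=Z$. The relatively open set $M\setminus M_0$ is therefore covered by the countably many nondegenerate fibers. By Baire's theorem it is empty, so $M$ is minimal.

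Again by Baire's theorem, there are a string $E$ in some $U$ and an open set $O\subset U$ with $\emptyset\ne O\cap M\subset E$. Choose an open set $O'$ meeting $M$ with $\overline{O'}\subset O$.

Suppose that $\pi^{-1}(z)$ contains three points of $M$. Since $f(M)=M$, so does each fiber $F_n=\pi^{-1}(g^{-n}(z))$. By minimality, every backward orbit in $M$ visits $O'$ infinitely often. As $\diam F_n\to0$, some $F_n$ is contained in $O$. Let $v$ be the middle one of three points of $F_n\cap M\subset E$. By \eqref{string}, $F_n$ contains all points of $E$ near $v$, and hence a neighborhood of $v$ in $M$. This contradicts the nowhere density of $F_n\cap M$.
\end{proof}

\begin{cor}\label{slendercor}
Let $X$ be slender and $f\in C(X,X)$. For each of the conditions {\rm(C2)--(C6)}, we have $h(f)>0$ iff some transitive subsystem satisfies that condition. In particular, {\rm(C1)} is equivalent to {\rm(C5)} and implies {\rm(C2)} and {\rm(C3)}.
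\end{cor}
\begin{proof}
If $h(f)=0$, then every transitive subsystem is as in Theorem \ref{dichotomy}(1), and Lemma \ref{rotation} applies. If $h(f)>0$, take a transitive subsystem of positive entropy. It has an essential IN-triple, so it is not as in Theorem \ref{dichotomy}(1). The subsystem given by Theorem \ref{dichotomy}(2) satisfies (C2)--(C6), by Theorem \ref{general} and Lemma \ref{prox}. Finally, (C2) passes from a subsystem to the whole system, and it implies (C3).
\end{proof}

\section{Examples on dendrites}

Let $D\subset X$ be a dendrite, $r\colon X\to D$ a retraction and $F\in C(D,D)$. Then $f=F\circ r$ extends $F$, and $f^n=F^n\circ r$ for $n\ge1$. So $f$ and $F$ have the same entropy and the same IN-tuples. It therefore suffices to construct examples on subdendrites.

\subsection{Singular points}

A \emph{tooth} of a tree $T$ is an arc which meets $T$ exactly in one of its endpoints. Here $T$ may be a single point.

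\begin{lem}\label{teeth}
Every open neighborhood $U$ of a singular point $p$ of a Peano continuum contains a tree $T$ and a sequence of teeth of $T$ which are pairwise disjoint outside $T$ and converge to a point of $T$.
\end{lem}
\begin{proof}
Convergence can be arranged at the end, by shortening the teeth and passing to a subsequence. If some tree $T\subset U$ has infinite boundary in $X$, choose infinitely many disjoint connected open subsets of $U$ meeting this boundary. Each contains a tooth.

Suppose now that all trees in $U$ have finite boundary. We construct arcs $J_1,J_2,\dots$ in $U$ issuing from $p$ and otherwise disjoint, each of which is open in $X$ after removal of its endpoints. Given $J_1,\dots,J_n$, the tree $T_n=\{p\}\cup J_1\cup\dots\cup J_n$ is not a neighborhood of $p$. A small connected open neighborhood of $p$, missing the outer endpoints, therefore contains an arc from a point outside $T_n$ to $p$. Its first point in $T_n$ is a boundary point of $T_n$, hence is $p$. This arc has finite boundary, so a short subarc at $p$ can serve as $J_{n+1}$. The arcs $J_n$ are teeth of $\{p\}$.
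\end{proof}

The construction below develops Askri's idea of moving teeth along a comb and returning them at decreasing heights \cite[Example 1]{As}. We use several tracks of teeth, and return times which are distinct powers of $2$, in order to control all IN-tuples.

\begin{prop}\label{combs}
Let $X$ be a Peano continuum.
\begin{enumerate}
\item If $X$ has a singular point, then for each $k\ge1$ there is $f\in C(X,X)$ with $h(f)=0$ and $h^*(f)=\log k$ which has $n$-scrambled tuples for all $n\ge2$.
\item If $X$ has two singular points, then some $f\in C(X,X)$ with $h(f)=0$ satisfies {\rm(C2)} and {\rm(C3)}.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf The dendrite.} We choose a tree $T$ with teeth $\Gamma_{j,n}$, $1\le j\le k$, $n\in\mathbb Z$, pairwise disjoint outside $T$, such that $\Gamma_{j,n}$ converges to a point $a_j^\pm\in T$ as $n\to\pm\infty$.

In case (1), Lemma \ref{teeth} allows us to take all $a_j^\pm$ equal to one point $o$. In case (2), apply the lemma in two disjoint open sets, and join the two resulting dendrites by an arc meeting each in one point. Let $T$ consist of the two trees, this arc, and the at most two teeth which it meets outside the trees. The remaining teeth accumulate at two points $p\ne q$. We take $k=2$, $a_1^-=a_2^+=p$ and $a_1^+=a_2^-=q$.

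Let $D=T\cup\bigcup\Gamma_{j,n}$, which is a dendrite. Write $j\to j'$ if $a_j^+=a_{j'}^-$. Fix homeomorphisms $\gamma_{j,n}\colon[0,2]\to\Gamma_{j,n}$ with $\gamma_{j,n}(0)\in T$. For $s>0$ we say that $\gamma_{j,n}(s)$ has \emph{position} $n$ and \emph{height} $s$. Points of $T$ have height $0$. Put $y_{j,n}=\gamma_{j,n}(1)$ and $c_m=1+1/m$.

\smallskip
{\bf The map.} Let $F$ be the identity on $T$. Let it map $\gamma_{j,n}([0,1])$ homeomorphically onto the arc in $D$ from $\gamma_{j,n}(0)$ to $y_{j,n+1}$, fixing $\gamma_{j,n}(0)$. Put $F(\gamma_{j,n}(s))=\gamma_{j,n+1}(s)$ if $n\le0$ and $1\le s\le2$, and also if $n\ge1$ and $1\le s\le c_{n+1}$.

For $n\ge1$, let $R_{j,n}$ be the subtree of $D$ spanned by $\gamma_{j,n+1}(c_{n+1})$ and the points $\gamma_{j',\,n+1-2^n}(c_{n+1})$ with $j\to j'$. Extend $F$ continuously over $\Gamma_{j,n}$ so that it maps $\gamma_{j,n}([c_{n+1},c_n])$ onto $R_{j,n}$ and is constant on $\gamma_{j,n}([c_n,2])$. Since $F(\Gamma_{j,n})$ converges to $a_j^\pm$ as $n\to\pm\infty$, the map $F$ is continuous on $D$.

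The maximum of $1$ and the height never increases along an orbit. Until an orbit enters $T$, each step raises its position by $1$, except for \emph{jumps}. A jump at $m\ge1$ goes from position $m$ and height greater than $c_{m+1}$ to position $m+1-2^m$ and height at most $c_{m+1}$. Hence the successive jumps of an orbit occur at strictly increasing positions. If an orbit has position $n$ at times $t<t'$, then
\begin{equation}\label{binary}
t'-t=2^{m_1}+\dots+2^{m_l},
\end{equation}
where $m_1<\dots<m_l$ are the positions of the jumps in between. By uniqueness of binary expansions, $n$, $t$ and $t'$ determine the position at every intermediate time.

By \eqref{binary}, every orbit visits each position with frequency zero. So all invariant measures are supported on $T$, and $h(F)=0$ by the variational principle.

Let $I_{j,m}=\gamma_{j,0}([c_{m+1},c_m])$ for $m\ge1$. Then $F^{m+1}(I_{j,m})=R_{j,m}$. Following this set for $2^m-m-1$ more steps gives
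\[F^{2^m}(I_{j,m})\supset I_{j',m+1}\quad\text{whenever }j\to j'.\]
By compactness, for every sequence $j_1\to j_2\to\cdots$ there is $x\in D$ with
\begin{equation}\label{itinerary}
F^{2^m-2}(x)\in I_{j_m,m}\quad\text{for all }m\ge1.
\end{equation}
If $j$ occurs infinitely often, then $\omega_F(x)$ contains $y_{j,0}$, hence all $y_{j,n}$ with $n\ge0$, and hence $a_j^+$.

\smallskip
{\bf Case (2).} The sequence $1,2,1,2,\dots$ gives an $\omega$-limit set containing the fixed points $p$ and $q$. Apply Lemma \ref{prox}.

\smallskip
{\bf Case (1).} Take $x$ for the constant sequence $1$. The iterates of $\langle x,F(x),\dots,F^{n-1}(x)\rangle$ accumulate at $\langle o,\dots,o\rangle$ and at $\langle y_{1,0},\dots,y_{1,n-1}\rangle$. So this tuple is $n$-scrambled. All sequences are allowed in \eqref{itinerary}, so $\langle y_{1,0},\dots,y_{k,0}\rangle$ is an IN-tuple when $k\ge2$. Thus $h^*(F)\ge\log k$.

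For the reverse inequality, let $\langle u,v\rangle$ be an IN-pair with $u\ne v$. A point of height less than $1$ never returns to its position. After $l$ returns to a position, the height is at most $c_{l+1}$. So a point outside $T$ of height different from $1$ has a neighborhood which orbits visit a bounded number of times. Such a point cannot be $u$.

A point of $T\setminus\{o\}$ has small neighborhoods which meet only finitely many teeth, at heights less than $1$. An orbit visiting such a neighborhood at two sufficiently distant times is in $T$ at the second visit, and is constant from then on. Such a point cannot be $u$ either. Hence $u$, and likewise $v$, is $o$ or one of the points $y_{j,n}$.

We may assume that $u=y_{j,n}$. Let $U=\Gamma_{j,n}\setminus T$, let $V$ be any neighborhood of $v$, and take a three-element independence set for $(U,V)$. By \eqref{binary}, orbits realizing the patterns $U,U,U$ and $U,V,U$ have the same position at the middle time. So $V$ contains a point of position $n$ which returns to that position, and which therefore has height greater than $1$. It follows that $v=y_{j',n}$ for some $j'$. Thus an essential IN-tuple has at most $k$ entries.
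\end{proof}

\begin{rem}
Three points cannot be replaced by two in the definition of a visible point. Take either construction with $k=2$, join $\gamma_{1,0}(2)$ to $\gamma_{2,0}(2)$ by a new arc, and extend $F$ by a retraction. The point $x$ given by $1,2,1,2,\dots$ has two $\omega$-limit points in one free interval. It belongs to a $3$-scrambled tuple in case (1), and $P(x)$ is not a proximal class in case (2).
\end{rem}

\subsection{The Gehman dendrite}

\begin{prop}\label{gehman}
Suppose that $X$ contains a Gehman dendrite.
\begin{enumerate}
\item Some $f\in C(X,X)$ with $h(f)=0$ has a minimal subsystem which is $n$-sensitive for all $n\ge2$.
\item Some $f\in C(X,X)$ with $h(f)>0$ satisfies neither {\rm(C2)} nor {\rm(C3)}.
\end{enumerate}
\end{prop}
\begin{proof}
We use the extension of a subshift to a dendrite from \cite{KKM}. For a subshift $\Sigma\subset\{0,1\}^{\mathbb N}$, let $D$ be the union of the arcs from the root to the ends in $\Sigma$. Deleting the first letter defines a continuous map $F$ of $D$, which collapses the edges at the root. It is the shift on $\Sigma$, and all other points eventually reach the fixed root. So $h(F)$ is the entropy of $\Sigma$.

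For (1), take an infinite minimal weakly mixing subshift of zero entropy, such as Chacon's. All its Cartesian powers are transitive, so it is $n$-sensitive for every $n$.

For (2), take the square-free subshift \cite{Sa}, consisting of the sequences whose support misses a residue class modulo $p^2$ for every prime $p$. It contains the indicator of every set of square-free integers, so its entropy is positive. By the Chinese remainder theorem, each of its points contains arbitrarily long blocks of zeros. So $\{0^\infty\}$ is its only minimal set, and all its pairs are proximal. The extension $f$ of $F$ has exactly two proximal classes: the points which reach $\Sigma$ and those which reach the root. They are separable, and Lemma \ref{prox}(3) applies.
\end{proof}

\section{Positive entropy maps}

We say that a condition \emph{characterizes positive entropy on $X$} if it is equivalent to (C1) for every $f\in C(X,X)$. We can now prove the main theorem.

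\begin{thm}\label{main}
Let $X$ be a Peano continuum.
\begin{enumerate}
\item Each of {\rm(C4)} and {\rm(C6)} characterizes positive entropy on $X$ iff $X$ is a graph.
\item Each of {\rm(C2)} and {\rm(C3)} characterizes positive entropy on $X$ iff $X$ has at most one singular point.
\item Condition {\rm(C5)} characterizes positive entropy on $X$ iff $X$ contains no Gehman dendrite.
\end{enumerate}
Moreover, each of the implications {\rm(C1)}$\Rightarrow${\rm(C2)} and {\rm(C1)}$\Rightarrow${\rm(C3)} holds for all maps of $X$ iff $X$ contains no Gehman dendrite.
\end{thm}
\begin{proof}
Part (3) and the last assertion follow from Lemma \ref{slender}, Corollary \ref{slendercor} and Proposition \ref{gehman}.

(2) If $X$ has at most one singular point, then all but countably many points lie in free intervals, so $X$ is slender. Now apply Corollary \ref{slendercor} and Proposition \ref{onepoint}. If $X$ has two singular points, apply Proposition \ref{combs}(2).

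(1) If $X$ is not a graph, apply Proposition \ref{combs}(1) with $k=3$. The case of a graph is known \cite{LOYZ,Tan,LLO}, and we recall why. By Theorem \ref{general} we may assume that $h(f)=0$. A $3$-scrambled tuple has an entry with infinite $\omega$-limit set. On a graph this entry is visible, contrary to Theorem \ref{local}(3).

By \cite[Theorem 1.3 and Sections 3--4]{LLO}, three distinct points which pairwise form IN-pairs lie in one $\omega$-limit set $L$. They also lie in one component of the intersection of nested cycles around $L$ with periods tending to infinity. None of these components is periodic, so $f(L)=L$ gives infinitely many components containing three points of $L$. One of them lies in a free interval. Its interior meets $L$, so an orbit visits it twice, a contradiction.
\end{proof}

Propositions \ref{combs}(1) and \ref{gehman}(1) show that the failures in parts (1) and (3) persist when $3$ is replaced by any larger integer. Corollary \ref{slendercor} shows what survives: in the absence of a Gehman dendrite, all five conditions characterize positive entropy once they are imposed on a transitive subsystem.

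\begin{cor}
Let $X$ be a Peano continuum and $S(X)=\{h^*(f):f\in C(X,X)\}$. Then $S(X)=\{0,\log2,\infty\}$ if $X$ is a graph, and $S(X)=\{\log k:k\ge1\}\cup\{\infty\}$ otherwise.
\end{cor}
\begin{proof}
The first case is the theorem of Tan \cite{Tan}. In the second, Proposition \ref{combs}(1) gives every value $\log k$. Extending a positive entropy map of an arc gives $\infty$. No other value is possible by \cite{HY09}.
\end{proof}

\begin{rem}
Theorem \ref{local} and Propositions \ref{onepoint} and \ref{intriple} do not assume local connectedness, but it cannot be dropped from Theorem \ref{main}. A Cook continuum has no continuous self-maps other than the identity and the constants (see \cite{SYZ}). On it all six conditions fail for every map, so they are equivalent, although every point is singular.
\end{rem}

\end{document}
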